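\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title{CLT for the zeros of Kostlan Shub Smale polynomials under an optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The number of real roots of a Kostlan-Shub-Smale polynomial is shown to be asymptotically normal for every non-degenerate coefficient law such that $\P(\log|\xi|>t)=o(t^{-2})$. In particular, a finite second logarithmic moment is enough. Neither the tail condition nor the moment condition can be weakened.
\begin{center}{\bf R\'esum\'e}\end{center}
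Le nombre de racines r\'eelles d'un polyn\^ome de Kostlan-Shub-Smale est asymptotiquement gaussien pour toute loi non d\'eg\'en\'er\'ee des coefficients telle que $\P(\log|\xi|>t)=o(t^{-2})$. Un moment logarithmique d'ordre deux suffit donc. Ces deux conditions sont optimales.
\end{abstract}

Let $\xi,\xi_0,\xi_1,\dots$ be i.i.d.\ real random variables. The associated Kostlan-Shub-Smale (KSS), or elliptic, polynomial is
\[
X_d(x):=\sum_{n=0}^d\sqrt{\binom dn}\,\xi_n\,x^n .
\]
We write $N_d$ for its number of distinct real roots, with $N_d=0$ if $X_d\equiv0$. When $\xi$ is standard Gaussian, $\E N_d=\sqrt d$ \cite{ke,ss}, and Dalmao \cite{da} proved that $\var(N_d)/\sqrt d$ has a positive limit and that $N_d$ satisfies the CLT. We find the exact integrability of $\xi$ that guarantees this CLT.

\begin{theorem}\label{teo}
{\rm(a)} Assume that $\xi$ is not a.s.\ constant and that
\begin{equation}\tag{H}\label{H}
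t^2\,\P(\log|\xi|>t)\to0\qquad(t\to\infty),
\end{equation}
as is the case if $\E\log^2(1+|\xi|)<\infty$. Then, for some constant $C$ and all large $d$,
\[
\E N_d\le C\sqrt d,\qquad \var(N_d)\ge\frac{\E N_d+d^{1/3}}{(\log d)^C},
\]
and
\[
\frac{N_d-\E N_d}{\sqrt{\var(N_d)}}\mathop{\Rightarrow}\limits_{d\to\infty}N(0;1).
\]
{\rm(b)} Let $\delta>0$ and let $\Psi\ge0$ satisfy $\Psi(t)=o(t^2)$. There is a symmetric $\xi$ with $|\xi|\ge1$,
\[
\P(\log|\xi|>t)\le\delta t^{-2}\quad(t>0),\qquad \E\Psi(\log|\xi|)<\infty,
\]
such that $(N_d-a_d)/b_d$ does not converge in law to $N(0;1)$ for any $a_d\in\R$, $b_d>0$.
\end{theorem}

In (a) the law may be discrete or supported on the positive axis. It need not have any moment of positive order or belong to a domain of attraction. In this generality we give no asymptotic formula for the variance. Part (b) shows that \eqref{H} is optimal as a tail bound; we do not claim that it is necessary for each individual law.

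The exponent $2$ has a simple explanation. A coefficient of modulus $e^t$ erases about $\sqrt t$ real roots. This competes with fluctuations of order $d^{1/4}$ when $t\approx\sqrt d$, and such a coefficient is present with non-vanishing probability when $\P(\log|\xi|>\sqrt d)\approx1/d$. For the limiting distribution of the complex roots, in contrast, the first logarithmic moment suffices \cite{kz2}.

In the Gaussian case, the variance on an interval goes back to Bleher and Di \cite{bd}. Dalmao's theorem was extended to systems in \cite{aadl}, and to higher moments and cumulants by Ancona and Letendre \cite{al}, Gass \cite{ga} and N.~Nguyen \cite{ng}. The last paper asks for non-Gaussian versions of these results. For non-Gaussian KSS polynomials, the mean was studied by Tao and Vu \cite{tv} under a moment of order $2+\varepsilon$ and by Flasche and Kabluchko \cite{fk} under a second moment. The closest non-Gaussian CLTs concern other ensembles: see Maslova \cite{ma} and O.~Nguyen and Vu \cite{nv} for polynomials of Kac type, and Aguirre and H.~Nguyen \cite{an} for Weyl polynomials.

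Our proof makes no comparison with a Gaussian process. As in \cite{ma,nv,wll}, the number of roots is approximated by a sum of local terms, and the main difficulty is to bound the variance from below. For this we use that an integer-valued variable with non-integer mean must fluctuate, an idea found in Yamada \cite{ya} and in Aizenman, Goldstein and Lebowitz \cite{agl}. For very heavy tails we read the roots off the Newton polygon, as Kabluchko and Zaporozhets \cite{kz1} did for Kac polynomials. The local estimates combine Jensen's formula, a Tur\'an-type bound for exponential sums, and a variant of the lacunary anti-concentration argument of \cite{tv}.

Section 1 introduces local coordinates and states the local estimates. The variance is bounded from below in Section 2. Section 3 proves the CLT and its sharpness. The lemmas are proved in Section 4.

\section{Preliminaries}

We assume that $\xi$ is as in part (a), and put $\lambda=\log|\xi|$, $\lambda_n=\log|\xi_n|$ and $L=\log d$. The support of $\xi$ contains two points, so there is $\kappa>0$ such that
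\begin{equation}\label{kappa}
\P(|\xi-x|\ge\kappa|x|)\ge2\kappa\qquad(x\in\R).
\end{equation}
The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\kappa$. For symmetric laws $\kappa=1/4$ works, so the constants are absolute. The degree is always large enough in terms of the law; in particular $\P(\lambda>t)\le t^{-2}$ at all the levels $t$ used below. We write w.o.p.\ for ``with probability $1-O(d^{-A})$ for every $A$''.

\medskip
\noindent{\bf Locations and cells:}\\
Let $\psi(a)=\frac12\log\binom da$ for real $a\in[0,d]$, and $u=-\psi'$. The usual estimates for the Gamma function give $-\psi''(a)\asymp1/(1+\min(a,d-a))$. A root $x$ has \emph{location} $a$ if $|x|=e^{u(a)}$, and $N(I)$ is the number of real roots located in $I$. Let $D$ be the power of two in $(d^{1/10}/2,d^{1/10}]$. The \emph{bulk} is $[D,d-D)$, and we set
\[
N:=N([D,d-D)),\qquad\sigma^2:=\var(N).
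\]
The \emph{scale} of a point $a$ of the bulk is the power of two $m$ with $m\le\min(a,d-a)<2m$. Points outside the bulk are given the scale $D$.

For $a$ in the bulk, of scale $m$, put $y_n=(n-a)/\sqrt m$ and
\[
\phi_a(n)=\psi(a)+\psi'(a)(n-a)-\psi(n)\ge0 .
\]
Up to a non-vanishing factor, positive for real $z$, the function $X_d(\pm e^{u(a)+z/\sqrt m})$ equals
\[
F_a^\pm(z):=\sum_{n=0}^d(\pm1)^n\xi_n\,e^{-\phi_a(n)+y_nz}.
\]
The function $\phi(y):=\phi_a(a+y\sqrt m)$ is convex, $\phi(0)=\phi'(0)=0$, and $\phi''\asymp1$ for $|y|\le\sqrt m/2$. Hence
\begin{equation}\label{gamma}
\phi_a(n)-3|y_n|\ge c\,\Gamma_a(n)-C,\qquad\Gamma_a(n):=\min(y_n^2,|n-a|).
\end{equation}

A \emph{cell} of scale $m$ is an interval $[a,a')$ of the bulk such that $a$ has scale $m$ and $\sqrt m\,(u(a')-u(a))\le1$. Its roots correspond to the zeros of $F_a^\pm$ in a subinterval of $[0,1]$. At the point $z$ corresponding to a location $\alpha$ of the cell, the $n$-th term of $F_a^\pm$ has modulus $\asymp e^{\lambda_n-\phi_\alpha(n)}$. We say that $n$ is \emph{dominant} at $\alpha$ if it maximises $\lambda_n-\phi_\alpha(n)$.

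Let $\rho(m)$ be the supremum of $\E N(I)$ over the cells $I$ of scale $m$. We fix a partition of the bulk into \emph{standard} cells, of length $\asymp\sqrt m$ at scale $m$. A \emph{run} is a sequence of consecutive standard cells of the same scale.

\medskip
\noindent{\bf Levels:}\\
Define $\beta_m$ and $\Phi_m$ by
\[
\sqrt m\;\E\min(1,\xi^2e^{-2\beta_m})=1,\qquad\Phi_m(t)=\sqrt m\;\E(\lambda-t)_+^{1/2}.
\]
Then $\beta_m$ increases to infinity, and $\beta_m\lesssim m^{1/4}$ by \eqref{H}. For $t\ge\beta_m$,
\begin{equation}\label{trunc}
\P(\lambda>t)\le m^{-1/2},\qquad\E(\xi^2;\lambda\le t)\le e^{2t}m^{-1/2}.
\end{equation}
If the $\zeta_n$ are independent and centred, with variances $\lesssim e^{2t}m^{-1/2}$, then Cauchy's formula on $|z|=3$ gives, for any set $S$ of indices,
\begin{equation}\label{sum}
\E\sup_{|z|\le2}\Big|\sum_{n\in S}\zeta_ne^{-\phi_a(n)+y_nz}\Big|^2
\lesssim\frac{e^{2t}}{\sqrt m}\sum_{n\in S}e^{-2\phi_a(n)+6|y_n|}
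\lesssim e^{2t-c\min_S\Gamma_a}.
\end{equation}

A pair $(t,K)$ is \emph{active} at scale $m$ if $\beta_m\le t\le m^{2/5}$, $1\le K\le m^{1/5}$ and
\[
K\sqrt m\;\E\big(\min(1,\xi^2e^{-2t});\ \lambda\le t+K^2\big)\ge1 .
\]
Throughout, $\Lambda$ is a parameter with $C\le\Lambda\le L^2$. Put
\[
\tau=\min\{t\ge\beta_m:\Phi_m(t)\le\Lambda\},\qquad t_0=\max(\beta_m,\tau-\Lambda^4).
\]
We call $(m,\Lambda)$ \emph{sparse} if $\tau\ge\beta_m+\Lambda^4$. We set $\nu=\nu(m,\Lambda):=\sqrt m\,\P(\lambda>t_0)$ in the sparse case, and $\nu:=1$ otherwise. Then
\begin{equation}\label{nu}
\tau\lesssim m^{1/3},\qquad m^{-1/6}\lesssim\nu\le1,\qquad\Phi_m(t_0)\le2\Lambda^2 .
\end{equation}
The first bound follows from $\Phi_m(t)\lesssim\sqrt m\,t^{-3/2}$. For the second, in the sparse case $\Lambda=\Phi_m(\tau)\lesssim\sqrt m\,\P(\lambda>\tau)^{3/4}$. The third follows from \eqref{trunc}. Finally, Markov's inequality gives $\sqrt m\,\P(\lambda>\tau+(2\Lambda/\nu)^2)\le\nu/2$. Therefore
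\begin{equation}\label{active}
(t_0,K_0)\text{ is active and }\Phi_m(t_0+K_0^2)\le\Lambda,\qquad\text{where }K_0:=3\Lambda^2/\nu .
\end{equation}

\medskip
\noindent{\bf Local estimates:}

\begin{lemma}[counting]\label{count}
\begin{enumerate}
\item[\rm(i)] Every cell $I$ satisfies $\P(N(I)>C\Lambda^9)\lesssim e^{-c\Lambda}$. In particular, $\E N(I)^4\le C$.
\item[\rm(ii)] $\rho(m)\lesssim\Lambda^{12}\nu(m,\Lambda)+e^{-c\Lambda}$.
\item[\rm(iii)] W.o.p., for every interval $I$ of the bulk, $N(I)$ is at most $L^C$ times the number of indices that are dominant somewhere in $I$.
\item[\rm(iv)] Let $\Lambda=L^2$ and let $(m,\Lambda)$ be sparse. W.o.p., $\max_n(\lambda_n-\phi_\alpha(n))\ge\tau-C$ at every $\alpha$ of scale $m$, and every run of $w$ cells of scale $m$ contains at most $L^C(1+\nu w)$ roots.
\end{enumerate}
\end{lemma}

\begin{lemma}[stability]\label{stab}
Let $(t,K)$ be active at the scale of $a$, let $F=F_a^\pm$, and fix an interval $J\subset[-1,1]$. With probability $1-O(e^{-c\Lambda})$, both $|F|+|F'|$ on $J$ and $|F|$ at the ends of $J$ exceed $\exp(t-K^2\Lambda^{18})$.
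\end{lemma}

On this event, adding to $F$ a real function $E$ with $|E|+|E'|\le\exp(t-K^2\Lambda^{18})$ changes neither the number of zeros in $J$ nor the signs at the ends. Indeed, for $0\le s\le1$, the function $F+sE$ has no double zero in $J$ and does not vanish at the ends.

Say that the $n$-th term \emph{reaches} a cell of scale $m$ if $\lambda_n-\phi_\alpha(n)>-m^{0.35}$ for some $\alpha$ in the cell. We shall use two facts. The first follows from Lemma \ref{stab}, \eqref{nu} and \eqref{active} with $\Lambda=L^2$, and the second from \eqref{gamma}.
\begin{enumerate}
\item[(R1)] For any given cell, w.o.p., its number of roots is unchanged by every modification of the coefficients in which neither the old nor the new terms reach the cell.
\item[(R2)] Let $n$ have scale $m$. If $\lambda_n\le H$ with $m^{0.4}\le H\le m^{0.9}$, the $n$-th term reaches only cells within $C\sqrt{mH}$ of $n$. If $\lambda_n>m^{0.9}$, it reaches only cells of scale $O(\lambda_n^{10/9})$.
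\end{enumerate}

\begin{lemma}[edges]\label{edge}
Suppose that $|\lambda_n|\le L$ for some $n\le L^2$, and let $S=\{n:\lambda_n>D+n\}$. Then $X_d$ has at most $C(D+L|S|)$ real roots with $|x|\le e^{u(D)}$, counted with multiplicity.
\end{lemma}

The hypothesis holds w.o.p., and $\E|S|^2\lesssim1$. Applying the lemma also to $x^dX_d(1/x)$, we get
\begin{equation}\label{bulk}
\|N_d-N\|_2\lesssim D .
\end{equation}

\section{Lower bounds for the variance}

To reach the endpoint \eqref{H} we cannot afford to lose powers of $\log d$. The next bound loses only powers of $\log K$.

\begin{proposition}\label{var}
Let $(t,K)$ be active at a scale $m\le d/4$, with $\Phi_m(t+K^2)\le1$. Assume that $K\le m^{1/40}$ or that $\nu(m,L^2)\le L^9/K$. Then
\[
\sigma^2\gtrsim\frac{\sqrt m}{K\log^{18}(2K)} .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=C_1\log(2K)$ if $K\le m^{1/40}$, and $\Lambda=L^2$ otherwise. Put $R=K\Lambda^9$. Let $\ell$ be an odd integer nearest to $c_2\sqrt m$, and let $r=q\ell$ be the least multiple of $\ell$ above $C_0R\sqrt m$. The constants are chosen in this order: $C_0$ large, $c_1$ (below) small, $c_2$ small, $C_1$ large. In Steps 1 and 2, the unnamed constants in the estimates of probabilities and errors do not depend on $C_1$. It suffices to prove $\sigma^2\gtrsim m/r$.

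\smallskip
\emph{Step 1: reduction to a local resampling.} Call $n$ \emph{tall} if $\lambda_n>t+R^2$, and let $\mathcal G$ be generated by the tall indices and their coefficients. We may assume that $\xi_n=\eta_n$ at all other indices, where $(\eta_n)_{n\in\mathbb Z}$ is independent of $\mathcal G$ and i.i.d.\ with the law of $\xi$ given $\lambda\le t+R^2$.

For an integer $a\in[1.3m,1.7m]$, let $\Omega_a\in\mathcal G$ be the event that every tall $n$ satisfies $\lambda_n\le t+c_1\Gamma_a(n)$. The expected number of violations is $\lesssim\Phi_m(t+K^2)+1/m\lesssim1$. They are independent and each has probability at most $1/2$, so $\P(\Omega_a)\ge c$. On $\Omega_a$, every tall $n$ has $\Gamma_a(n)>R^2/c_1$, hence $|n-a|>4r$. By \eqref{gamma}, on $\Omega_a$,
\begin{equation}\label{tall}
\text{a tall term of $F_\alpha^\pm$ is $O(e^{t-c\Gamma_a(n)})$ for $|z|\le2$ and $|\alpha-a|\le2r$,}
\end{equation}
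with $c$ independent of $c_1$.

Let $\eta'$ be obtained by resampling $\eta$ on the \emph{core} $[a-r,a+r]$, and let $\Delta=N(\eta)-N(\eta')$. Put $I_a=[a-3r,a+3r]$. Call $a$ \emph{useful} if there is a function $\Delta^0$ of the restrictions of $\eta,\eta'$ to $I_a$ such that, conditionally on $\Omega_a$,
\[
\|\Delta^0\|_2\ge1/9,\qquad\|\Delta-\Delta^0\|_2\le1/18 .
\]
Let $g_a=\E(N\mid\mathcal G,\eta|_{I_a})-\E(N\mid\mathcal G)$. The conditional expectation of $\Delta$ given $\mathcal G$ and the two restrictions is $g_a(\eta)-g_a(\eta')$. So $\E g_a^2\ge c$ when $a$ is useful. For disjoint intervals $I_a$, the $g_a$ are projections of $N-\E N$ onto orthogonal subspaces. It is therefore enough to prove that half of the integers $a$ are useful. From now on we condition on $\Omega_a$, which increases probabilities by at most a constant factor.

Let $J=[a-2r,a+2r)$, and split the rest of the bulk into cells as in the standard partition. By (R1) and (R2), the cells farther than $m/10$ from the core w.o.p.\ contribute nothing to $\Delta$. Consider one of the others, at distance $y\sqrt m$ from the core, so that $y\ge C_0R$. By \eqref{sum}, the resampling changes its functions $F^\pm$ by a function whose supremum has $L^2$ norm at most $e^{t-cy^2}$. Apply Lemma \ref{stab} with parameter $\Lambda_y=\min(L^2,(cy/K)^{1/9})\ge\Lambda$. The count in the cell changes with probability $O(e^{-c\Lambda_y})$. Using Lemma \ref{count}(i) and summing over the cells, we find that
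\begin{equation}\label{far}
\text{the part of $\Delta$ due to roots outside $J$ has $L^2$ norm $O(Ke^{-c\Lambda})+o(1)$.}
\end{equation}

\smallskip
\emph{Step 2: the case $K\le m^{1/40}$.} We replace the counts near $a$ by an exactly stationary integer-valued sequence.

Let $\omega=(\omega_i)_{|i|\le r/2}$ be real, with $|\omega_i|\le e^{t+R^2}$. Extend it by $\omega_i=\E\eta_0$ for $r/2<|i|\le rL$, and set
\[
G^\pm(s,\alpha)=\sum_{|i|\le rL}(\pm1)^i\omega_i\exp\Big(\psi(\alpha+i)-\psi(\alpha)+i\big[(1-s)u(\alpha)+su(\alpha+\ell)\big]\Big).
\]
This is holomorphic for $|s|\le2$, $|\alpha-1.5m|\le0.6m$. It is bounded there by $e^{t+CR^2L^2}$, because $|\psi''|\lesssim1/m$ at the complex points involved. So it has a Taylor polynomial $P^\pm$, of degree $B\lesssim R^2L^2$ in each variable, which approximates it and its $s$-derivative within $e^{t-3R^2}$ on $[0,1]\times[1.2m,1.8m]$.

Let $Z(\alpha;\omega)$ be the sum of the numbers of distinct zeros $s\in(0,1)$ of $P^+$ and $P^-$, truncated at $M=C\Lambda^9$. Let $\varsigma(\alpha;\omega)$ be the sign of $P^-(0,\alpha)$. For fixed $\omega$, both are locally constant in $\alpha$ outside $O(B^2)$ exceptional points. To see this, remove from $P^\pm$ the repeated factors and the factors $s$ and $s-1$. Then exclude the zeros in $\alpha$ of the leading coefficient, of the discriminant and of the values at $s=0,1$. (The case $P^\pm\equiv0$ is trivial.)

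Write $\eta^\alpha=(\eta_{\alpha+i})_{|i|\le r/2}$. Let $\alpha\in J$ be an integer, $\omega=\eta^\alpha$ and $z=s\sqrt m\,(u(\alpha+\ell)-u(\alpha))$. The difference between $F_\alpha^\pm(z)$ and $(\pm1)^\alpha G^\pm(s,\alpha)$ comes from three groups of coefficients:
\begin{itemize}
\item $\eta_n-\E\eta_0$ for $|n-\alpha|>r/2$, controlled by \eqref{sum};
\item $\E\eta_0$ for $|n-\alpha|>rL$, controlled by \eqref{gamma};
\item $\xi_n-\eta_n$ for tall $n$, controlled by \eqref{tall} and \eqref{trunc}.
\end{itemize}
Each contribution has expected supremum $O(e^{t-3R^2})$ on $|z|\le2$. By Lemmas \ref{stab} and \ref{count}(i), with probability $1-O(e^{-c\Lambda})$,
\begin{equation}\label{local}
N([\alpha,\alpha+\ell))=Z(\alpha;\eta^\alpha),\qquad
\operatorname{sign}X_d(-e^{u(\alpha)})=(-1)^\alpha\varsigma(\alpha;\eta^\alpha)\ne0 .
\end{equation}

The probability that $\omega=\eta^0$ has an exceptional point within $2r$ of $a$ is, on average over $a$, $O(B^2r/m)=O(R^5L^4m^{-1/2})$. So it is at most $m^{-1/3}$ for $90\%$ of the integers $a$. For these, \eqref{local} holds with the first argument of $Z$ and $\varsigma$ replaced by $a$, outside an event of probability $\epsilon\lesssim e^{-c\Lambda}+m^{-1/3}$. Put
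\[
Z_j=Z(a;\eta^{a+j\ell}),\qquad\Delta^0=\sum_{-2q\le j<2q}\big(Z_j(\eta)-Z_j(\eta')\big).
\]
By \eqref{far} and H\"older's inequality,
\[
\|\Delta-\Delta^0\|_2\lesssim qM(q\epsilon)^{1/4}+Ke^{-c\Lambda}+o(1).
\]
Since $q\asymp R$, this is as small as we wish when $C_1$ and then $d$ are large. So are $q\epsilon$ and $M\epsilon$.

Next we estimate $\chi:=\E Z_0$. We have $\chi\le C\,\E N([a,a+\ell))+M\epsilon$, where this expectation is unconditional. By Lemma \ref{count}(i), its average over $a$ is $O(c_2)$. So $\chi\le1/2$ for at least half of all $a$, taken among those selected above.

For a lower bound, take an odd $j$ with $q<j<2q$. The signs $\varsigma(a;\eta^a)$ and $\varsigma(a;\eta^{a+j\ell})$ are i.i.d., so they are equal and non-zero with probability at least $(1-\epsilon)^2/2$. As $j\ell$ is odd, \eqref{local} then forces a negative root located in $[a,a+j\ell)$. Thus $\P(Z_0+\dots+Z_{j-1}\ge1)\ge1/4$, and $\chi\ge1/(8q)$.

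We can therefore choose an integer $p\in[8q,17q]$ such that $p\chi$ is at distance at least $1/4$ from $\mathbb Z$. Evaluate $Z_0+\dots+Z_{p-1}$ on a $p\ell$-periodic sequence whose entries in one period are independent copies of $\eta_0$. The result is an integer-valued variable of mean $p\chi$, so its variance is at least $1/16$. On the other hand, nine translates of the core by multiples of $\ell$ cover a period, and resampling any one of them produces a change distributed as $\Delta^0$. The Efron-Stein inequality gives $1/16\le\frac92\E(\Delta^0)^2$. Hence $a$ is useful.

\smallskip
\emph{Step 3: the case $K>m^{1/40}$.} Now $\Lambda=L^2$ and $\nu=\nu(m,\Lambda)\le L^9/K$, so $(m,\Lambda)$ is sparse. At every $\alpha\in J$, the terms with $|n-\alpha|>r/4$ and their derivatives add up to at most $e^{t-3R^2}$, by \eqref{gamma} and \eqref{tall}. Lemma \ref{stab} then has two consequences, w.o.p. The dominant index at each $\alpha\in J$ is within $r/4$ of $\alpha$. Also, $N(J)$ equals the number $Z(\eta)$ of roots in $J$ of the polynomial formed by the terms with $n\in I_a$. Put $\Delta^0=Z(\eta)-Z(\eta')$. By \eqref{far}, $\|\Delta-\Delta^0\|_2\to0$.

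Call $n\in I_a$ \emph{relevant} if $\lambda_n>t_0$. By Lemma \ref{count}(iv), w.o.p.\ the other terms are smaller than the dominant one by a factor $e^{\Lambda^4-C}$ throughout $J$. The expected number of relevant indices is $\lesssim R\nu\le L^C$. Since $-\psi''\asymp1/m$, at most $C\Lambda\sqrt m$ integers $n\in I_a$ have $\psi(n)$ within $\Lambda^2$ of a given affine function. Union bounds now show that, with probability $1-O(L^C\nu)=1-o(1)$:
\begin{itemize}
\item no two relevant indices are adjacent;
\item at the ends of $J$, no two relevant terms are within a factor $e^{\Lambda^2}$ of each other;
\item at no location are three relevant terms within a factor $e^{\Lambda^2}$ of each other.
\end{itemize}
For the last assertion, fix the three coefficients and the two outer indices. The middle point $(n,\lambda_n+\psi(n))$ would have to lie within $\Lambda^2$ of the chord through the other two.

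Assume all this. Let $U\subset J$ be the set where the second largest term is at least a tenth of the largest. There is no root in $J\setminus U$. On a component of $U$, the ratio of the moduli of the two largest terms is an exponential function of $u$ going from $10$ to $1/10$. The remaining terms and their $u$-derivatives have relative size $O(d^2e^{-\Lambda^2})$. So on each half-axis the component carries exactly one root if the two terms have opposite signs, and none otherwise. Thus $Z(\eta)$ is the number of sign changes of $\eta_n$, plus that of $(-1)^n\eta_n$, along the sequence of dominant indices.

Form $\tilde\eta$ by exchanging the entries of each pair $(2i,2i+1)$ of the core, independently with probability $1/2$. On $J$, moving a coefficient in this way multiplies the modulus of its term by $1+O(r/m)$. Hence the description above persists, with the same set $U$. The number of positive roots does not change. On the negative axis, the dominant terms with $|n-a|\le3r/4$ receive independent uniform signs. There are at least two consecutive such terms, since the indices dominant at $a\pm r/2$ are among them and are distinct. Whatever the other signs are, the number of sign changes is a non-constant function of these two. Therefore $\P(Z(\tilde\eta)\ne Z(\eta))\ge1/4-o(1)$.

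The pairs $(\eta,\eta')$ and $(\tilde\eta,\eta')$ have the same law, so $\P(\Delta^0\ne0)\ge1/8-o(1)$. Thus every $a$ is useful.
\end{proof}

\begin{corollary}\label{coro}
For every scale $m$:
\begin{enumerate}
\item[\rm(i)] $\sigma^2\ge L^{-C}\sqrt m\;\nu(m,L^2)$. In particular, $\sigma^2\ge L^{-C}d^{1/3}$.
\item[\rm(ii)] If $\rho(m)\ge m^{-0.01}$, then $\sigma^2\gtrsim\rho(m)^{3/2}\sqrt m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $m\ge\sqrt d$ and $\Lambda$, let $Q\in[\Lambda,2\Lambda)$ be a power of two, $m'=m/Q^2$ and $K=QK_0$. By \eqref{nu} and \eqref{active}, $(t_0,K)$ is active at scale $m'$ and $\Phi_{m'}(t_0+K^2)\le1$.

(i) Take $\Lambda=L^2$, and take $m$ maximising $\sqrt m\,\nu(m,L^2)$. By \eqref{nu} the maximum is $\gtrsim d^{1/3}$, so $m\gtrsim d^{2/3}$. Maximality gives $\nu(m',L^2)\le Q\,\nu(m,L^2)\le L^9/K$. Now apply Proposition \ref{var} at scale $m'$.

(ii) Write $\rho=\rho(m)\le C$. By (i) we may assume $m\ge\sqrt d$. For $\Lambda=C\log(C/\rho)$, Lemma \ref{count}(ii) gives $\nu(m,\Lambda)\gtrsim\rho\Lambda^{-12}$. So $K\lesssim\Lambda^{15}/\rho$, and in particular $K\le(m')^{1/40}$. Proposition \ref{var} yields $\sigma^2\gtrsim\rho\Lambda^{-34}\sqrt m\gtrsim\rho^{3/2}\sqrt m$.
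\end{proof}

\section{CLT}

Put $\theta_m=\sigma^2/\sqrt m$ and $\bar\rho_m=\min(1,\theta_m^{2/3})$. Corollary \ref{coro} allows us to bound the local counts in terms of the variance itself.

\begin{lemma}\label{runs}
W.o.p., for all $m$ and $w$, every run of $w$ cells of scale $m$ contains at most $C\bar\rho_mw+\sigma d^{-c}$ roots.
\end{lemma}

\begin{proposition}\label{clt}
As $d\to\infty$, $(N-\E N)/\sigma\Rightarrow N(0;1)$.
\end{proposition}

\begin{proof}
By \eqref{H} there is $\varepsilon=\varepsilon_d\to0$, with $\varepsilon\ge1/L$, such that $t^2\P(\lambda>t)=o(\varepsilon^2)$ uniformly for $t\ge D^{0.4}$. Put
\[
H_m=\varepsilon\sqrt m\,(1+|\log\theta_m|)\in[m^{0.4},m^{0.9}].
\]
The $\theta_m$ form a geometric sequence, and $\bar\rho_m^2\sqrt m=\sigma^2\min(\theta_m^{-1},\theta_m^{1/3})$. Hence
\begin{equation}\label{scales}
\sum_m\frac m{H_m^2}\lesssim\varepsilon^{-2},\qquad
\sum_m\bar\rho_m^2\sqrt m\lesssim\sigma^2,\qquad
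\bar\rho_m^2H_m\lesssim\varepsilon\sigma^2 .
\end{equation}

Call an index $n$ of scale $m$ \emph{bad} if $\lambda_n>H_m$. By \eqref{scales}, the expected number of bad indices is $o(1)$. Replace each bad coefficient by an independent sample of $\xi$ given $\lambda\le H_m$, and let $N^*$ be the new number of roots in the bulk. The new coefficients are independent. Their law is that of the old ones conditioned on an event of probability $1-o(1)$, so all w.o.p.\ statements hold for them too.

By (R1), w.o.p.\ the two counts differ only in cells reached by bad terms. By (R2), Lemma \ref{runs} and Lemma \ref{count}(i), w.o.p.\ $|N-N^*|\le\sum_nB_n$. Here $B_n=0$ if $n$ is not bad, and otherwise
\[
B_n=\begin{cases}
C(\bar\rho_m\sqrt{\lambda_n}+\sigma d^{-c})&\text{if }\lambda_n\le m^{0.9},\\
L^C\lambda_n^{5/9}&\text{if }\lambda_n>m^{0.9}.
\end{cases}
\]
We have $\E(\lambda;\lambda>H_m)=o(m^{-1/2})$ and $\E(\lambda^{10/9};\lambda>m^{0.9})\lesssim m^{-0.8}$. So \eqref{scales} and Corollary \ref{coro}(i) give
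\[
\sum_n\E B_n^2\le o(\sigma^2)+L^Cd^{0.2}=o(\sigma^2).
\]
The $B_n$ are independent, and $(\sum\E B_n)^2\le\sum\P(n\text{ bad})\cdot\sum\E B_n^2$. Consequently $\|N-N^*\|_2=o(\sigma)$.

Cut $[0,d]$ into consecutive blocks, without splitting standard cells, of length $\asymp\sqrt{mH_m}$ at scale $m$. By (R2), we can take them so long that the new terms of a block reach only that block and its two neighbours. Let $Y_j$ be the number of bulk roots in block $j$ of the polynomial formed by the new terms of blocks $j-1,j,j+1$, truncated at $C(\sqrt\varepsilon+d^{-c})\sigma$. By (R1), Lemma \ref{runs} and \eqref{scales}, $N^*=\sum Y_j$ w.o.p. Hence $\|N-\sum Y_j\|_2=o(\sigma)$.

Reveal the blocks in order, and write $\sum(Y_j-\E Y_j)=\sum M_j$ as a sum of martingale differences. Each $M_j$ depends only on blocks $j-2,j-1,j$. Moreover $\max_j\|M_j\|_\infty=o(\sigma)$ and $\sum\E M_j^2\sim\sigma^2$. Thus
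\[
\var\Big(\sum M_j^2\Big)\lesssim\sum\E M_j^4=o(\sigma^4).
\]
So the martingale differences $M_j/\sigma$ tend to zero uniformly, and the sum of their squares tends to $1$ in probability. By the martingale CLT \cite[Theorem 3.2]{hh}, their sum converges in law to $N(0;1)$.
\end{proof}

For the sharpness we measure the effect of one very large coefficient.

\begin{proposition}\label{spike}
There are absolute constants $c,C$ with the following property. Let $\xi$ be symmetric and bounded, with $|\xi|\ge1$. Let $A\ge1$, and let $d$ be large in terms of $A$ and the law. Then $\var(N_d)\le C\sqrt d$. Moreover, if one uniformly chosen $\xi_n$ is replaced by $\pm e^{A\sqrt d}$, the new number of real roots $\tilde N_d$ satisfies
\[
\P\big(\tilde N_d\le\E N_d-(c\sqrt A-C)d^{1/4}\big)\ge c .
\]
\end{proposition}

\begin{proof}
As $\xi$ is bounded, $(\beta_m,1)$ is active at every scale. Split the indices into $O(\sqrt d)$ blocks, of length $\asymp\sqrt m$ at scale $m$, and resample one block. As in the proof of \eqref{far}, the change in a standard cell at distance $y\sqrt m$ has $L^2$ norm $O(e^{-cy^{1/9}}+d^{-1})$. The total change of $N$ is therefore bounded in $L^2$. The Efron-Stein inequality and \eqref{bulk} give $\var(N_d)\lesssim\sqrt d$.

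Tao and Vu \cite[Theorem 5.6]{tv} proved that $\E N_d\sim\sqrt d$ for centred coefficients with unit variance and a finite moment of order $2+\varepsilon$. This applies here after rescaling $\xi$; by Lemmas \ref{stab} and \ref{edge}, multiplicities do not matter. By Lemma \ref{count}(i), there is then an absolute $\gamma>0$ with $\E N([2\gamma d,(1-2\gamma)d])\ge\sqrt d/2$.

Put $t=A\sqrt d$, fix $n\in[\gamma d,(1-\gamma)d]$, and make the replacement. The new polynomial has no roots at locations $\alpha$ with $\phi_\alpha(n)\le t-L^{40}$, and these include $|\alpha-n|\le c\sqrt{td}$. In the part of the bulk where $\phi_\alpha(n)\ge t+L^{40}$, the number of roots is w.o.p.\ unchanged, by Lemma \ref{stab}.

Two intervals of the bulk remain. Let $a$ be the end of one of them that is nearer to $n$. Then $|y_n|\asymp\sqrt t$, and the interval has length $O(L^{40}/\sqrt t)$ in the variable $z$. The new function $F_a^\pm$ has modulus at least $1$ at the origin, and at most $e^{CL^{40}}$ on the disc whose radius is four times this length. By Jensen's formula the interval holds $O(L^{40})$ roots. Lemma \ref{edge} bounds the number of roots outside the bulk. Hence, w.o.p.,
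\[
\tilde N_d\le N_d-V+CD,\qquad V:=N\big([n-c\sqrt{td},\,n+c\sqrt{td}]\big).
\]
Now let $n$ be uniform, and set $V=0$ if $n\notin[\gamma d,(1-\gamma)d]$. Then $\E V\gtrsim\sqrt t$ by the choice of $\gamma$, and $\E V^2\lesssim t$ by Lemma \ref{count}(i). So $\P(V\ge c\sqrt t)\ge c$ by the Paley-Zygmund inequality. Chebyshev's inequality for $N_d$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
(a) By \eqref{bulk} and Corollary \ref{coro}(i), $\|N_d-N\|_2=o(\sigma)$. So $\var(N_d)\sim\sigma^2$, and the CLT follows from Proposition \ref{clt}. Also $\E N_d\lesssim D+\sum_m\sqrt m\,\rho(m)$. This is $O(\sqrt d)$ by Lemma \ref{count}(i). It is at most $L^C\sigma^2$ by Lemma \ref{count}(ii) and Corollary \ref{coro}(i).

(b) We may assume $\delta\le1$. Fix a large $A$, and let $t_k=A\sqrt{d_k}$ for integers $d_k$ to be chosen. Let $\xi$ be symmetric, with $|\xi|$ taking the values $1$ and $e^{t_k}$, $k\ge1$, with probabilities proportional to $1$ and $\delta/(2t_k^2)$. The law $\mathcal L_k$ of $\xi$ given $|\xi|<e^{t_k}$ depends only on $d_1,\dots,d_{k-1}$. Choose $d_k$ so large that $t_k\ge2t_{k-1}$, that $\Psi(t_k)\le2^{-k}t_k^2$, and that Proposition \ref{spike} applies to $\mathcal L_k$. The tail and moment conditions then hold.

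Let $d=d_k$, and let $e_k$ be the mean number of real roots under $\mathcal L_k$. With probability at least $1/2$, all $|\xi_n|$ are less than $e^{t_k}$. With probability $\gtrsim\delta/A^2$, exactly one equals $e^{t_k}$ and the others are smaller. By Proposition \ref{spike},
\[
\P(|N_d-e_k|\le Cd^{1/4})\ge\tfrac14,\qquad
\P\big(N_d\le e_k-(c\sqrt A-C)d^{1/4}\big)\gtrsim\delta/A^2 .
\]
Suppose that $(N_d-a_d)/b_d\Rightarrow N(0;1)$. The first inequality forces $b_d+|a_d-e_k|\le Cd^{1/4}$ for large $k$. The second then gives $\delta/A^2\le Ce^{-cA}$ with absolute constants. This is false if $A$ was chosen large enough.
\end{proof}

\section{Proofs of the lemmas}

We recall two standard facts about holomorphic functions. In both, $k\ge1$.
\begin{enumerate}
\item[(J1)] Suppose that $|G|\le1$ on $|z|\le4$ and $\max_{|z|\le1}|G|\ge e^{-k}$. Then $G$ has $O(k)$ zeros $z_j$ in $|z|\le2$. Any subinterval of $[-1,1]$ on which $|G|\le\epsilon\le1$ has length $O(\epsilon^{c/k})$.
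\end{enumerate}
The first claim is Jensen's formula. Dividing out the zeros and using Harnack's inequality gives $|G(z)|\ge e^{-Ck}\prod|z-z_j|$ for $|z|\le1$. The second claim follows, since a monic polynomial of degree $j$ has modulus at least $(l/4)^j$ somewhere on any interval of length $l$.
\begin{enumerate}
\item[(J2)] Let $h$ be $1/\varrho$-Lipschitz, and affine on an interval $I$. Suppose that $|G(z)|\le e^{h(\re z)+k}$ within $4\varrho$ of the disc with diameter $I$, and that $\max_{|z-x|\le\varrho}|G|\ge e^{h(x)-k}$ for $x\in I$. Then $G$ has $O(k\log(2+|I|/\varrho))$ zeros in $I$.
\end{enumerate}
Indeed, $I$ is covered by $O(\log(2+|I|/\varrho))$ discs with centres $x\in I$ and radii $\max(\varrho,\operatorname{dist}(x,\partial I)/4)$. On each, divide $G$ by the exponential of the affine function and apply (J1).

Lemmas \ref{count} and \ref{stab} rest on the next two results. In both, $a$ has scale $m$ and $F=F_a^\pm$.

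\begin{lemma}\label{anti}
Let $(t,K)$ be active, let $s\le L^3$ be a positive integer, and let $CK\le Y\le m^{1/4}$ and $Y'=Y+2sK$. Form $\hat F$ by replacing each $\xi_n$ such that $Y\le y_n\le Y'$ and $\lambda_n\le t+K^2$ with an independent sample of $\xi$ given $\lambda\le t+K^2$. Outside an event of probability $e^{-L^3}$, for all $x\in[-2,2]$,
\[
\P\big(|\hat F(x)|\le e^{t-\phi(Y')-3Y'}\ \big|\ \xi_0,\dots,\xi_d\big)\le e^{-cs}.
\]
Since $\hat F$ has the law of $F$, the choice $Y=CK$ gives
\begin{equation}\label{point}
\P\big(|F(x)|\le e^{t-CK^2s^2}\big)\lesssim e^{-cs}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i<s$, let $J_i$ be the set of replaced indices with $2iK\le y_n-Y\le(2i+1)K$. By \eqref{trunc}, $|J_i|\asymp K\sqrt m$ for all $i$ outside an event of probability $e^{-L^3}$. Let $\eta_n$ be the new samples and $\eta_n'$ independent copies of them. Put
\[
v_n=(\pm1)^ne^{-\phi(y_n)+y_nx},\qquad W_i=\sum_{n\in J_i}(\eta_n-\eta_n')v_n .
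\]
By \eqref{kappa} and activity, $\sum_{J_i}\min(1,(\eta_n-\eta_n')^2e^{-2t})$ has mean at least $c$. Its terms are independent and lie in $[0,1]$, so it is $\gtrsim1$ with probability $\gtrsim1$. The differences $\eta_n-\eta'_n$ have independent uniform signs. The Paley-Zygmund inequality for these signs, and Chebyshev's inequality with \eqref{trunc}, show that with probability at least $c$,
\[
ce^t\min_{J_i}|v_n|\le|W_i|\le C\sqrt K\,e^{t+K^2}\max_{J_i}|v_n| .
\]
Call $i$ good if this holds. These events are independent.

The weights $|v_n|$ drop by a factor $e^{cYK}$ between consecutive sets $J_i$. Since $Y\ge CK$, each good $|W_i|$ is at least three times the next good one. Exchange $\eta$ and $\eta'$ on each $J_i$, independently with probability $1/2$. This preserves the law, and turns $\hat F(x)$ into a fixed number plus $\sum\pm W_i/2$. Different choices of the good signs give values more than $2e^{t-\phi(Y')-3Y'}$ apart. So the probability in question is at most $\E\,2^{-\#\{\text{good }i\}}\le e^{-cs}$.
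\end{proof}

\begin{lemma}\label{struct}
Let $k=C\Lambda^6$ and $\varrho=e^{-\Lambda}$. With probability $1-O(e^{-c\Lambda})$, one of the following holds.
\begin{enumerate}
\item[\rm(A)] On $|z|\le2$, the quotient of $F$ by one of its terms is within $1/2$ of $1$.
\item[\rm(B)] There is a maximum $h$ of $O(\Lambda^2)$ affine functions, with slopes in $[-e^\Lambda,e^\Lambda]$, such that
\[
|F(z)|\le e^{h(\re z)+2\Lambda}\quad(|z|\le2),\qquad
\max_{|z-x|\le\varrho}|F(z)|\ge e^{h(x)-k}\quad(-1\le x\le1).
\]
\end{enumerate}
If $\Lambda=L^2$, we may require {\rm(B)}, with every term of $F$ bounded by $Ce^{h(\re z)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to few terms.} Let $h_n(x)=\lambda_n-\phi_a(n)+y_nx$. Call $n$ \emph{large} if $\lambda_n>t_0$ and $h_n(0)+3|y_n|>t_0$, and \emph{remote} if $|n-a|>m/2$. By \eqref{gamma} and \eqref{nu}, the expected number of large indices is $\lesssim1+\Phi_m(t_0)\lesssim\Lambda^2$, and that of remote large indices is $O(1/m)$.

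We discard several events of probability $O(e^{-c\Lambda})$. By Chernoff's bound, we may assume that there are at most $s=C\Lambda^2$ large indices. By \eqref{trunc}, the expected number of pairs of them with $|y_n-y_{n'}|\le e^{-\Lambda}$ is $O(\Lambda^2e^{-\Lambda})$, so we may assume there is no such pair.

Let $g(z)=m^{-1/2}\sum_ne^{-\phi_a(n)+y_nz}$. Then $|g|\le C$ on $|z|\le2$, and $g\asymp1$ on $[-2,2]$. Let $\mu=\sqrt m\,\E(\xi;\lambda\le t_0)$ for $F^+$ and $\mu=0$ for $F^-$. We may assume that
\begin{equation}\label{dec}
F=(\text{sum of the large terms})+\mu g+E,\qquad\sup_{|z|\le2}|E|\le e^{t_0+\Lambda}.
\end{equation}
Indeed, $E$ has three parts, each with expected supremum $O(e^{t_0})$.
\begin{itemize}
\item The centred variables $\xi_n\mathbf 1_{\lambda_n\le t_0}-\E(\xi;\lambda\le t_0)$ are handled by \eqref{sum}.
\item For $F^-$, the means give an alternating sum, and $n\mapsto e^{-\phi_a(n)+y_nz}$ has total variation $O(1)$.
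\item There remain the terms with $\lambda_n>t_0$ that are not large. Where $\phi(y)-3|y|$ is positive, it grows at rate at least $c$ in $|y|$. So for each fixed value of the coefficient, the sum over the possible indices is $O(\sqrt m\,e^{t_0})$. Now use $\P(\lambda>t_0)\le m^{-1/2}$.
\end{itemize}

In the sparse case, consider the non-remote $n$ with $\lambda_n>\tau$ and $|y_n|\le1+c\sqrt{\lambda_n-\tau}$. Their expected number is $\gtrsim\Phi_m(\tau)-O(1/m)\gtrsim\Lambda$. So in this case we may also assume that
\begin{equation}\label{top}
\text{some large $n$ satisfies $h_n\ge\tau-C$ on $[-2,2]$.}
\end{equation}

\emph{Step 2: steep terms.} Add to the large indices a symbol $*$, with $y_*=0$ and $h_*\equiv\max(t_0,\log|\mu|)$. A \emph{rival pair} consists of a non-remote large $n$ and a different $n'$, large or $*$, with $|y_{n'}|\le|y_n|$ and
\[
|h_n(0)-h_{n'}(0)|\le5(|y_n|+\Lambda).
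\]
If this last inequality fails, then $|h_n-h_{n'}|\ge|y_n|+5\Lambda$ on $[-2,2]$. Given $h_{n'}(0)$ and the value of $\lambda_n$, it holds for only $O(\sqrt{\Lambda m})$ non-remote $n$, because $\phi''\asymp1$. Therefore
\begin{equation}\label{rivals}
\E\#\{\text{rival pairs}\}\lesssim\Lambda^3\nu .
\end{equation}

Call a large $n$ \emph{steep} if $|y_n|>e^\Lambda$. If $\Lambda>L$, there are no steep indices. If $\Lambda\le L$, then $1/m\lesssim e^{-c\Lambda}$, so we may assume that no large index is remote. A steep $n$ then has $\lambda_n>t_0+ce^{2\Lambda}$, and $\sqrt m\,\P(\lambda>t_0+ce^{2\Lambda})\lesssim\Lambda^2e^{-\Lambda}$ by \eqref{nu}. Repeating the count in \eqref{rivals}, we may assume that no rival pair contains a steep index.

If the highest of the lines $h_n$ at $0$ is steep, it exceeds all the others by $e^\Lambda$ on $[-2,2]$, and \eqref{dec} gives (A). Otherwise, let $h$ be the maximum of $h_*$ and the lines of the large indices that are not steep. Let $P$ be the sum of the corresponding terms. The steep lines are below $h-e^\Lambda$, so
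\begin{equation}\label{dec2}
|F-P-\mu g|\le e^{t_0+\Lambda}+s\exp(h(\re z)-e^\Lambda).
\end{equation}
This gives the upper bound in (B). Terms that are not large are $O(e^{t_0})$, which gives the last sentence of the lemma.

\emph{Step 3: the lower bound.} Fix $x\in[-1,1]$ and let $M=\max_{|z-x|\le\varrho}|P+\mu g|$. In the products below, $j$ runs over the indices of $P$. By Cauchy's estimates, applying at most $2s$ operators $\partial-y_j$ and evaluating at $x$ costs a factor at most $e^{C\Lambda^3}$.

The operator $\prod_j(\partial-y_j)^2$ annihilates $P$. Applied to $g$ at $x$, it gives
\[
m^{-1/2}\sum_ne^{-\phi_a(n)+y_nx}\prod_j(y_n-y_j)^2\gtrsim(4s)^{-2s},
\]
since at least $\sqrt m$ of the $y_n\in[-1,1]$ are at distance at least $1/(4s)$ from all the $y_j$. Hence $|\mu|\le e^{C\Lambda^3}M$, and so $|P|\le e^{C\Lambda^3}M$ on the disc. Next apply $\prod_{j\ne n}(\partial-y_j)$ to $P$ and use the separation of the slopes. This gives $e^{h_n(x)}\le e^{C\Lambda^3}M$ for each index $n$ of $P$.

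If $h(x)\ge t_0+\Lambda^4/2$, we conclude that $M\ge e^{h(x)-C\Lambda^3}$. The error in \eqref{dec2} is then less than $M/2$, and the lower bound in (B) follows. By \eqref{top}, this settles the sparse case.

In the other case, $(t_0,3\Lambda^2)$ is active. Use \eqref{point} with parameter $\lceil C\Lambda\rceil$ and a union bound. We may assume that $|F|\ge e^{t_0-C\Lambda^6}$ on $\varrho\mathbb Z\cap[-2,2]$. This gives the lower bound at the points where $h(x)<t_0+\Lambda^4/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
(i) In case (A) there are no zeros. In case (B), apply (J2) to each of the $O(\Lambda^2)$ affine pieces of $h$ in $[-1,1]$. This gives $O(\Lambda^9)$ zeros. The moment bound follows because $N(I)\le d$.

(ii) By (i) we may assume that $(m,\Lambda)$ is sparse. By \eqref{rivals} and \eqref{nu}, outside an event of probability $O(\Lambda^3\nu+e^{-c\Lambda})$, the conclusions of Step 1 above hold, no large index is remote, and there is no rival pair. One line then exceeds all the others by $5\Lambda$ on $[-2,2]$, and it is at least $\tau-C$. So a single large term, or $\mu g$, outweighs the rest of \eqref{dec}, and $F$ has no zero in $[-1,1]$. Combine this with (i).

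(iii) Let $\mathcal H(u)=\max_n(\lambda_n+\psi(n)+nu)$. This function is $d$-Lipschitz, and $|X_d(\pm e^u)|\le(d+1)e^{\mathcal H(\re u)}$. Apply Lemma \ref{struct} with $\Lambda=L^2$ to all standard cells. W.o.p., the lower bound in (J2) holds throughout the bulk, with $h=\mathcal H$, $\varrho=1/d$ and $k=L^C$. Apply (J2) to each affine piece of $\mathcal H$.

(iv) The first claim is \eqref{top}. It shows that a dominant index is large for the cell in question. An index that is large for some cell of the run has $\lambda_n>t_0$, and lies within $C\sqrt m\,(1+\sqrt{\lambda_n-t_0})+C(\lambda_n-t_0)$ of the run. The expected number of such indices is $\lesssim\nu w+\Phi_m(t_0)+1$. Chernoff's bound and (iii) give the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Let $s=\lceil C\Lambda\rceil$ with $C$ large, and keep $k$ and $\varrho$ from Lemma \ref{struct}. By \eqref{point} we may assume that
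\begin{equation}\label{grid}
|F|\ge e^{t-CK^2\Lambda^2}\quad\text{on $\varrho\mathbb Z\cap[-1,1]$, at $\pm1$, and at the ends of $J$.}
\end{equation}
Take $Y=K\Lambda^8$, let $Y'$ and $\hat F$ be as in Lemma \ref{anti}, and put
\[
\epsilon_1=e^{t+K^2+\Lambda-\phi(Y)+3Y},\qquad\epsilon_2=e^{t-\phi(Y')-3Y'} .
\]
Since $\phi''\asymp1$,
\[
\epsilon_1\le e^{t-cY^2},\qquad\epsilon_2/2\ge e^{t-K^2\Lambda^{18}},\qquad0\le\log(\epsilon_1/\epsilon_2)\lesssim YK\Lambda .
\]
As $\hat F$ has the law of $F$, it suffices to prove that $|\hat F|+|\hat F'|>\epsilon_2/2$ on $[-1,1]$ with the required probability. By the first inequality in \eqref{sum}, we may assume that $|\hat F-F|+|\hat F'-F'|\le\epsilon_1$ on $[-1,1]$.

Apply Lemma \ref{struct} to $F$. In case (A), $|F|\ge\frac13\min|F(\pm1)|$ on $[-1,1]$, and \eqref{grid} gives the claim.

In case (B), consider the intervals $[x-\varrho,x+\varrho]\cap[-1,1]$, with $x\in\varrho\mathbb Z\cap[-1,1]$, on which $\min|F|\le2\epsilon_1$. By (B) and \eqref{grid}, $\epsilon_1e^{-h(x)}\le e^{-cY^2}$. Since $|F|$ takes both a value at most $2\epsilon_1$ and a value at least $e^{h(x)-k}$ in the disc $|z-x|\le\varrho$, we have
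\[
\max_{|z-x|\le\varrho}|F'|\ge e^{h(x)-k},\qquad\text{while}\qquad\max_{|z-x|\le4\varrho}|F'|\le e^{h(x)+4\Lambda}.
\]
Apply (J1) to $F'\pm2\epsilon_1$ and to $F'$. In each of these intervals, the set $\{|F'|\le2\epsilon_1\}$ has $O(k)$ components, each of length at most $e^{-cY^2/k}$. This length is at most $\epsilon_2/(6\epsilon_1)$, because $Y^2/k\gtrsim YK\Lambda^2$. Mark the left end of every component. We obtain $O(ke^\Lambda)$ points that depend only on $F$.

Suppose that $|\hat F|+|\hat F'|\le\epsilon_2/2$ somewhere in $[-1,1]$. That point lies in one of the components. On this component $|\hat F'|\le3\epsilon_1$, so $|\hat F|\le\epsilon_2$ at its marked point. By Lemma \ref{anti} and a union bound, this has probability $O(ke^{\Lambda-cs})=O(e^{-\Lambda})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
Let $x_0=e^{u(D)}$, so that $x_0^2\sim D/d$. Let $n_0$ be the index in the hypothesis; note that $n_0\notin S$. The origin has multiplicity at most $n_0$. Put $Q=\prod_{j\in S}(x\partial_x-j)X_d$. By Rolle's theorem, each factor lowers the number of roots in $(0,x_0]$ by at most one, and likewise in $[-x_0,0)$.

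The operator deletes the terms with $n\in S$ and multiplies the others by non-zero integers of modulus at most $d^{|S|}$. We have $\binom dn^{1/2}(4x_0)^n\le(CD/n)^{n/2}\le e^{CD-2n}$. Hence $|Q|\le d^{|S|}e^{CD}$ on $|x|\le4x_0$. The term of index $n_0$ shows that $\max_{|x|\le x_0}|Q|\ge1/d$. Now apply (J1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{runs}]
Suppose first that $\theta_m<m^{-0.01}$. By Corollary \ref{coro}(i), $\nu(m,L^2)\le L^C\theta_m<1$, so $(m,L^2)$ is sparse. Lemma \ref{count}(iv) bounds the count by $L^C(1+\theta_mw)\le\sigma d^{-c}+\bar\rho_mw$.

Suppose now that $\theta_m\ge m^{-0.01}$. Then $\bar\rho_m\ge m^{-0.01}$ and $\sigma\ge m^{0.245}$, and Corollary \ref{coro}(ii) gives $\rho(m)\lesssim\bar\rho_m$. It is enough to show that a run of at most $m^{0.24}$ cells contains $O(\bar\rho_mm^{0.24})$ roots w.o.p.

Call $n$ \emph{huge} if $\lambda_n>m^{0.4}$. By \eqref{gamma}, a huge term that reaches the run has its index within $C(\sqrt{m\lambda_n}+\lambda_n)$ of it. By \eqref{H}, the expected number of such terms is $O(m^{-0.06})$. So w.o.p.\ there are at most $L^2$ of them.

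For each of these, $|\partial_\alpha\phi_\alpha(n)|\asymp|n-\alpha|/m$ on the run. So the set where $|\lambda_n-\phi_\alpha(n)|\le m^{0.4}$ meets $O(m^{0.2})$ cells. On the interval where $\lambda_n-\phi_\alpha(n)>m^{0.4}$, all dominant indices are huge. By Lemma \ref{count}(i) and (iii), the cells reached by huge terms hold at most $L^Cm^{0.2}$ roots w.o.p.

For the $i$-th cell of the run, keep only the terms that are not huge and whose indices are within $m^{0.71}$ of the cell. Let $Z_i$ be the number of roots of this polynomial in the cell, truncated at $L^{19}$. By (R1), w.o.p.\ $Z_i$ is the true count unless a huge term reaches the cell. Hence
\[
\E Z_i\le\rho(m)+L^Cm^{-0.06}\lesssim\bar\rho_m .
\]
The $Z_i$ split into $O(m^{0.21})$ families, each made of $O(m^{0.03})$ independent variables. By Hoeffding's inequality, w.o.p.\ $\sum(Z_i-\E Z_i)\le L^Cm^{0.225}$. Both error terms are smaller than $m^{0.23}\le\bar\rho_mm^{0.24}$.
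\end{proof}

\end{document}
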